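# A proper Dirac morphism for every locally compact groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bönicke and Proietti described the Baum–Connes assembly map of an étale groupoid as a localization of the equivariant Kasparov category. We prove this for every second countable locally compact Hausdorff groupoid with a Haar system. We also show that the source of the Dirac morphism can always be taken to be a proper nuclear C\*-algebra. This answers a question of Meyer and Nest, and is new already for groups. As an application, the assembly map is split injective for every such groupoid that is amenable at infinity.

## 1. Introduction

Groupoids are second countable, locally compact and Hausdorff, and have a Haar system $\lambda$. The spaces they act on are second countable, locally compact and Hausdorff. $G$-algebras are separable and trivially graded.

We write $X=G^{(0)}$ and $\mathbf 1=C_0(X)$. For $G$-algebras, $\otimes$ is the maximal tensor product over $X$. An *algebra over* a $G$-space $V$ is a $G\ltimes V$-algebra. A $G$-algebra is *proper* if it is an algebra over some proper $G$-space.

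### Known results

* Meyer and Nest [MN] constructed a Dirac morphism for locally compact groups and their transformation groupoids, and identified the assembly map with a localization. They left out general groupoids because "it is not so clear what should correspond to the compact subgroups".
* Emerson and Meyer [EM] obtained such a description for groupoids under the hypothesis that $\underline EG$ has a suitable Kasparov dual.
* Bönicke and Proietti [BP, Theorems 3.4, 3.10, 3.12, 3.14] removed this hypothesis for **étale** groupoids. They showed that the localizing subcategory *generated by* the proper algebras is complementary to the weakly contractible objects. They identified the quotient with $RKK^G(\underline EG)$ and the localization map with the assembly map.
* For étale groupoids that are *strongly* amenable at infinity, the assembly map is split injective [BP, Theorem 4.8]. Mao [Ma] recently gave another proof, and proved continuity of topological K-theory for étale groupoids.

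To my knowledge, two problems have remained open.

The first is the case of general groupoids. The arguments of [BP] and [Ma] use proper open subgroupoids, which need not exist.

The second is whether the source of the Dirac morphism can be chosen proper. Equivalently, is every object of the localizing subcategory above isomorphic to a proper algebra? This is asked in [MN, end of §7] and again in [BP, Remark 3.11]. It was known under extra hypotheses, for instance when $\underline EG$ is a smooth manifold or $G$ has the Haagerup property.

### New results

We solve both problems. Compact subgroups are replaced by *test homomorphisms*, meaning continuous homomorphisms $\phi\colon K\to G$ with $K$ a proper groupoid. An example is the projection $p_V\colon G\ltimes V\to G$ for a proper $G$-space $V$.

**Theorem A.** For every groupoid $G$ there are a proper nuclear $G$-algebra $P$ and a class $D\in KK^G(P,\mathbf 1)$ such that $\phi^*D$ is invertible for every test homomorphism $\phi$.

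Put $D_A=D\otimes A\colon P\otimes A\to A$. Let $\mathcal P\subset KK^G$ consist of the objects isomorphic to a proper algebra. Let $\mathcal N$ consist of the objects $A$ with $\phi^*A\cong0$ for all test homomorphisms $\phi$.

**Theorem B.** Let $G$ be any groupoid, and put $p=p_{\underline EG}$.

1. $\mathcal P$ and $\mathcal N$ are complementary localizing subcategories, and $D_A$ is the $\mathcal P$-approximation of $A$. Moreover, $A\in\mathcal N\iff p^*A\cong0\iff P\otimes A\cong0$.
2. The functor $p^*$ induces isomorphisms
$$(KK^G/\mathcal N)(A,B)\cong KK^G(P\otimes A,B)\cong RKK^G(\underline EG;A,B).$$
3. The assembly map is bijective for proper coefficients. There is a natural isomorphism $K^{\rm top}_*(G;A)\cong K_*((P\otimes A)\rtimes_rG)$, under which the assembly map $\mu_A$ becomes $(D_A\rtimes_rG)_*$.
4. If $G$ is étale, or is the transformation groupoid of a locally compact group, then $(\mathcal P,\mathcal N)$ is the complementary pair of [BP] or [MN], respectively. So every object of their category $\langle\mathcal{CI}\rangle$ is isomorphic to a proper algebra.

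**Theorem C.** Let $G$ be any groupoid.

1. For a $G$-space $W$ and an algebra $A$ over $W$, the assembly maps of $G$ and of $G\ltimes W$ with coefficients in $A$ are isomorphic.
2. $K_*^{\rm top}(G;-)$ is half-exact on all equivariant extensions and commutes with sequential inductive limits.
3. Suppose $G$ is amenable at infinity, that is, $G\ltimes W$ is amenable for some $G$-space $W$ with proper surjective anchor map. Then $\mu_A$ is split injective for all $A$. If the anchor map also has a continuous section, then $D$ has a left inverse, that is, a dual Dirac morphism.

Part 3 removes both "étale" and "strongly" from the known injectivity theorem.

### Method and credit

In §4 we build a Toeplitz extension on a Fock space. It gives a morphism from a proper algebra to $\mathbf 1$ that has a right inverse after every test homomorphism. In §5 a noncommutative version of Milnor's infinite join turns this morphism into $D$ while preserving properness.

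The Fock space operators are versions of the weighted Bott–Dirac operators of Higson–Kasparov [HK] and Tu [T2]. The threshold $1/2$ in §3 comes from the Kasparov–Skandalis model of $\underline EG$ [KS]. The formal arguments of §6 follow ideas of [Ka], [CEM] and [EM]. Theorem C(3) extends Higson's argument [Hi].

## 2. Quoted results

Equivariant maps are understood to be $C_0(X)$-linear. We write "cpc" for completely positive and contractive.

**(F1) Formal properties** ([LG], [EM, §§2–3], [BP, §1]). $KK^G$ is triangulated with countable direct sums. It is symmetric monoidal under $\otimes$, which is exact and preserves direct sums in each variable. Equivariant Morita equivalences are isomorphisms. Pullbacks $\phi^*$ are exact and monoidal.

If $A$ is an algebra over $V$, the forgetful functor $KK^{G\ltimes V}\to KK^G$ sends $A\otimes_Vp_V^*f$ to $A\otimes f$. The group $RKK^G(V;A,B)=KK^{G\ltimes V}(p_V^*A,p_V^*B)$ is a contravariant, $G$-homotopy invariant functor of $V$.

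**(F2) Extensions** ([MN, §2.3], [La, Appendix], [BP, §1.1]). An extension $J\to E\xrightarrow{\pi}B$ is *semisplit* if it has an equivariant cpc section. In that case $J\to\operatorname{Cone}(\pi)$ is invertible in $KK^G$, so there is an exact triangle $\Sigma B\to J\to E\to B$.

An odd Kasparov cycle with invariant operator defines a semisplit extension by compression. Its boundary map is the class of the cycle, up to sign and Morita equivalence.

**(F3) Limits** ([MN, §2.4], [BP, §1.2]). Let $A_\infty=\varinjlim A_n$. Suppose there are equivariant cpc maps $A_\infty\to A_n$ whose composites with $A_n\to A_\infty$ converge pointwise to the identity. Then there is an exact sequence
$$0\to{\varprojlim}^1KK^G_{*+1}(A_n,B)\to KK^G_*(A_\infty,B)\to\varprojlim KK^G_*(A_n,B)\to0.$$

**(F4) Proper groupoids** ([T1, §6]). A proper groupoid $K$ has a locally compact Hausdorff orbit space. It also has a *cutoff function*: a continuous $\chi\ge0$ on $K^{(0)}$ with $\int_{K^v}\chi\circ s\,d\lambda^v=1$ for all $v$, such that $r$ is proper on $\operatorname{supp}(\chi\circ s)$.

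If the orbit space is compact, the assembly map $KK_*^K(C_0(K^{(0)}),A)\to K_*(A\rtimes K)$ is bijective (Green–Julg).

For any $G$, full and reduced crossed products of proper algebras agree. There is a proper $G$-space $\underline EG$ to which every proper $G$-space maps, uniquely up to $G$-homotopy.

**(F5) Tu's theorem** ([T2]). If $G$ is amenable, then $\mathbf 1$ is a retract in $KK^G$ of a proper algebra. We use this only for Theorem C(3).

## 3. A proper space and a gluing lemma

Let $L^2(G)$ be the $G$-Hilbert $C_0(X)$-module with fibres $L^2(G^x)$. It is full and countably generated. By [MP], there is therefore an isomorphism of Hilbert modules
$$L^2(G)\otimes\ell^2\cong C_0(X,H),\qquad H=\ell^2.$$
Fix one. The $G$-action becomes a strongly continuous homomorphism $g\mapsto U_g$ from $G$ to the unitary group $U(H)$.

Matrix coefficients of elements of $C_c(G)\subset L^2(G)$ have compact support in $G$. By density we obtain:

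**(M)** If $g_n\to\infty$ while $s(g_n)$ and $r(g_n)$ stay in a compact set, then $U_{g_n}\to0$ weakly.

Let $\mathbb B$ be the closed unit ball of $H$ with the weak topology. It is compact and metrizable. Put
$$Z=\{\zeta\in\mathbb B:\|\zeta\|^2>\tfrac12\},\qquad Y=X\times Z.$$
The set $Z$ is open in $\mathbb B$, and $G$ acts on $Y$ by $g(s(g),\zeta)=(r(g),U_g\zeta)$.

**Lemma 3.1.** $Y$ is a proper $G$-space. The same holds with $H$ replaced by $H^{\oplus\infty}$.

*Proof.* Suppose $(s(g_n),\zeta_n)\to(x,\zeta)$ and $(r(g_n),U_{g_n}\zeta_n)\to(x',\zeta')$ in $Y$, while $g_n\to\infty$. Put $m=\|\zeta\|^2+\|\zeta'\|^2>1$ and $w_n=\zeta+U_{g_n}^*\zeta'$. Then $\langle\zeta_n,w_n\rangle\to m$, and $\|w_n\|^2\to m$ by (M). Cauchy–Schwarz gives $m\le\sqrt m$, a contradiction. Property (M) also holds for $H^{\oplus\infty}$. ∎

**Lemma 3.2.** For every test homomorphism $\phi\colon K\to G$ there is a norm-continuous map $\xi\colon K^{(0)}\to H$ with $\|\xi(v)\|=1$ and $\xi(r(k))=U_{\phi(k)}\xi(s(k))$.

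*Proof.* Choose a continuous section $\eta$ of the field $L^2(G^x)$ consisting of nonzero nonnegative functions. Regard it as a map $X\to H$, using the first summand of $L^2(G)\otimes\ell^2$. With a cutoff function $\chi$ for $K$, put
$$\xi_0(v)=\int_{K^v}\chi(s(k))\,U_{\phi(k)}\eta(\phi(s(k)))\,d\lambda^v(k).$$
This map is continuous and equivariant. It is nowhere zero, because translations preserve nonnegative functions. Take $\xi=\xi_0/\|\xi_0\|$. ∎

**Lemma 3.3.** Let $A$ be a $G$-algebra with invariant central multipliers $0\le t_i\le1$, $i\ge1$. Suppose the ideals $\overline{t_iA}$ are proper $G$-algebras and have dense sum. Then $A$ is proper.

*Proof.* Put $\Omega=\operatorname{Prim}A$. By the Dauns–Hofmann theorem, the $t_i$ are invariant continuous functions on $\Omega$, and making $A$ an algebra over $V$ amounts to giving a continuous $G$-map $\Omega\to V$.

The open sets $\Omega_i=\{t_i>0\}=\operatorname{Prim}\overline{t_iA}$ cover $\Omega$. Each maps equivariantly to a proper $G$-space. So Lemma 3.2 gives continuous equivariant maps $\xi_i$ from $\Omega_i$ to the unit sphere of $H$.

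Put $\tau_i=2^{-i}t_i/\sum_j2^{-j}t_j$. The map $\tau_i^{1/2}\xi_i$ extends continuously by zero to $\Omega$. Hence $(\tau_i^{1/2}\xi_i)_i$ is a weakly continuous equivariant map from $\Omega$ to the unit sphere of $H^{\oplus\infty}$. Now apply Lemma 3.1. ∎

## 4. A Toeplitz extension

This section proves the following.

**Proposition 4.1.** There are a proper nuclear $G$-algebra $B$ and $d\in KK^G(\Sigma B,\mathbf 1)$ such that $\phi^*d$ has a right inverse for every test homomorphism $\phi$.

### 4.1. Fock space

Let $\Lambda$ be the exterior algebra of $\mathbb C^2$, with orthonormal generators $\varepsilon_1,\varepsilon_2$. Let $\sigma_i$ be exterior multiplication by $\varepsilon_i$ plus its adjoint. Then $\sigma_1,\sigma_2$ are anticommuting odd self-adjoint unitaries.

Put $L=H\otimes\Lambda$, graded by parity in $\Lambda$, and form the Fock space
$$\mathcal F=\operatorname{Sym}(L^{\rm even})\otimes{\textstyle\bigwedge}(L^{\rm odd})=\bigoplus_{n\ge0}\mathcal F_n.$$
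Here $\mathcal F_n$ is the space of graded-symmetric tensors in $L^{\otimes n}$. Let $N$ be the number operator, equal to $n$ on $\mathcal F_n$. Let $\Pi_n$ be the projection onto $\mathcal F_0\oplus\dots\oplus\mathcal F_n$, and let $e=\Pi_0$ be the rank-one vacuum projection.

For homogeneous $\eta\in L$, let $a^*(\eta)$ and $a(\eta)$ be the creation and annihilation operators. Their norms on $\mathcal F_n$ are at most $\sqrt{n+1}\,\|\eta\|$.

For a bounded homogeneous operator $T$ on $L$, let $\Gamma(T)$ be its extension as a graded derivation. Then $\Gamma(1)=N$, $\Gamma(T)^*=\Gamma(T^*)$ and $\|\Gamma(T)|_{\mathcal F_n}\|\le n\|T\|$. In terms of graded commutators, creation operators commute with each other, and
$$[a(\eta),a^*(\eta')]=\langle\eta,\eta'\rangle,\qquad[\Gamma(T),a^*(\eta)]=a^*(T\eta),\qquad[\Gamma(S),\Gamma(T)]=\Gamma([S,T]).\tag{1}$$
From now on, brackets denote ordinary commutators.

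Let $\gamma_i$ be the symmetry of $\mathcal F$ induced by changing the sign of $\varepsilon_i$. For $w\in H$ put
$$Q=\Gamma(1\otimes\sigma_1),\qquad c(w)=a(w\otimes\varepsilon_1)+a^*(w\otimes\varepsilon_1),\qquad\Phi(w)=a(w\otimes1)+a^*(w\otimes1).$$
The operators $Q$ and $c(w)$ anticommute with $\gamma_1$ and commute with $\gamma_2$. From (1) we get
$$\begin{gathered}Q^2=N,\qquad c(w)^2=\|w\|^2,\qquad Qc(w)+c(w)Q=\Phi(w),\\ [\Phi(w),c(w')]=0,\qquad[Q,\Phi(w)]=a^*(w\otimes\varepsilon_1)-a(w\otimes\varepsilon_1).\end{gathered}\tag{2}$$
In particular $[Q,\Phi(w)]$ is bounded.

Let $R$ equal $n^{-1/2}$ on $\mathcal F_n$ for $n\ge1$, and $0$ on $\mathcal F_0$. Then $F=QR$ is self-adjoint and $F^2=1-e$.

### 4.2. The extension

Define
$$\mathcal T=C^*(F,\gamma_1,c(w):w\in H),\qquad\mathcal J=\{T\in\mathcal T:\|T(1-\Pi_n)\|\to0\}.$$
The algebra $\mathcal T$ is separable and unital. Its generators change degree by at most one, so $\mathcal J$ is a closed two-sided ideal. It contains $e$.

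The group $U(H)$, with the strong topology, acts continuously on $\mathcal F$. A unitary $U$ fixes $F$ and $\gamma_1$, and conjugates $c(w)$ to $c(Uw)$. So $U(H)$ acts point-norm continuously on $\mathcal T$ and preserves $\mathcal J$.

Put $z(w)=\frac12(Fc(w)+c(w)F)$. This operator is self-adjoint, is real-linear in $w$, and has norm at most $\|w\|$.

**Lemma 4.2.** Each $z(w)$ is central in $\mathcal T/\mathcal J$, and $\mathcal T/\mathcal J$ is nuclear.

*Proof.* Write $O(n^\alpha)$ for an operator that changes degree by a bounded amount and has norm $O(n^\alpha)$ on $\mathcal F_n$. Then $Q$ and $\Phi(w)$ are $O(n^{1/2})$, while $[R,c(w)]=O(n^{-3/2})$ and $[R,\Phi(w)]=O(n^{-1})$. By (2),
$$\begin{aligned}2z(w)-\Phi(w)R&=Q[R,c(w)]=O(n^{-1}),\\ [\Phi(w)R,c(w')]&=\Phi(w)[R,c(w')]=O(n^{-1}),\\ [\Phi(w)R,F]&=\big([\Phi(w),Q]R+Q[\Phi(w),R]\big)R=O(n^{-1}).\end{aligned}$$
Also $z(w)$ commutes with $\gamma_1$. This proves centrality.

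Let $(w_j)$ be dense in $H$. In $\mathcal T/\mathcal J$, all squares and anticommutators of $F,\gamma_1,c(w_1),\dots,c(w_m)$ are central. So the C\*-algebra they generate has image of dimension at most $2^{m+2}$ in each irreducible representation. It is therefore nuclear. These algebras increase with $m$ and have dense union. ∎

A character of the centre of $\mathcal T/\mathcal J$ sends $z(w)$ to $\operatorname{Re}\langle\zeta,w\rangle$ for a unique $\zeta\in\mathbb B$. This defines a unital $U(H)$-equivariant homomorphism with central image,
$$\kappa\colon C(\mathbb B)\to\mathcal T/\mathcal J,\qquad\kappa(\operatorname{Re}\langle\,\cdot\,,w\rangle)=z(w)+\mathcal J.$$
Let $\mathcal B$ be the closed ideal generated by $\kappa(C_0(Z))$, and let $\mathcal E\subset\mathcal T$ be its preimage. We obtain an extension $\mathcal J\to\mathcal E\to\mathcal B$. By the definition of $Z$,
$$\|z(w)+\mathcal E\|_{\mathcal T/\mathcal E}\le\|w\|/\sqrt2.\tag{3}$$

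For $\mathcal C=\mathcal J,\mathcal E,\mathcal B$, put $\underline{\mathcal C}=C_0(X,\mathcal C)$, with $G$ acting through $U$. The algebra $\underline{\mathcal B}$ is nuclear. It is an algebra over $Y$, hence proper.

### 4.3. An equivariant section

Put $\mathcal C^\sharp=\mathcal K(L^2(G))\otimes\underline{\mathcal C}$, with the diagonal action.

**Lemma 4.3.** The extension $\mathcal J^\sharp\to\mathcal E^\sharp\to\mathcal B^\sharp$ is semisplit.

*Proof.* By Lemma 4.2 and the Choi–Effros theorem [CE], there is a unital completely positive section $S_0\colon\mathcal T/\mathcal J\to\mathcal T$. It maps $\mathcal B$ into $\mathcal E$. We shall average it in a way that keeps it contractive.

Bounded continuous functions $G^x\to\mathcal T$ act pointwise on $L^2(G^x)\otimes\mathcal E$. They are thus multipliers of the fibre $\mathcal E^\sharp_x$. Define unital positive maps
$$\ell_x\colon C(\mathbb B)\to M(\mathcal E_x^\sharp),\qquad\ell_x(f)(g)=g\cdot S_0\kappa(g^{-1}\cdot f)\quad(g\in G^x).$$
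They satisfy $g\cdot\ell_{s(g)}(f)=\ell_{r(g)}(g\cdot f)$. The image of $\ell_x(f)$ in $M(\mathcal B_x^\sharp)$ is the central multiplier $\kappa(f)$.

Using a partition of unity on $Y/G$, choose $\chi_k,f_k\in C_c(Y)$, $k\ge1$, such that:

* $\chi_k\ge0$, $0\le f_k\le1$ and $f_k\chi_k=\chi_k$;
* the sets $G\cdot\operatorname{supp}f_k$ form a locally finite family;
* $\sum_k\int_{G^x}\chi_k(g^{-1}y)\,d\lambda^x(g)=1$ for each $y\in Y$ over $x$.

Write $\chi_{k,x}=\chi_k(x,\cdot)$. The function $g\mapsto\ell_{r(g)}(\chi_{k,r(g)})(g)^{1/2}$ from $G$ to $\mathcal T$ is bounded and continuous. It defines a multiplier $m_k$ of $\mathcal E^\sharp$. The map
$$S_k(b)=m_k\,(\mathrm{id}\otimes S_0)(f_kb)\,m_k$$
is $C_0(X)$-linear and completely positive, and it lifts multiplication by $\chi_k$.

For $b\in C_c(Y)\mathcal B^\sharp$ put
$$S(b)_x=\sum_k\int_{G^x}g\cdot S_{k,s(g)}(g^{-1}\cdot b_x)\,d\lambda^x(g).$$
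Only finitely many $k$ contribute. By properness, each integrand is a continuous compactly supported section over $G$. Hence $S(b)\in\mathcal E^\sharp$. The map $S$ is completely positive and equivariant, and $S(b)$ lifts $b$.

Suppose $0\le b\le1$. Then the $k$-th integrand is at most
$$g\cdot m_{k,s(g)}^2=\ell_x(g\cdot\chi_{k,s(g)}).$$
Sum over the contributing $k$, and integrate over a compact set $C\subset G^x$ containing the supports. This gives
$$S(b)_x\le\ell_x\Big(\sum_k\int_Cg\cdot\chi_{k,s(g)}\,d\lambda^x(g)\Big)\le1.$$
So $S$ is cpc on each ideal $C_0(O)\mathcal B^\sharp$ with $O\subset Y$ open and relatively compact. It extends to an equivariant cpc section on $\mathcal B^\sharp$. ∎

Since $\mathcal K(L^2(G))\cong\mathbf 1$ in $KK^G$, (F2) gives an exact triangle
$$\Sigma\underline{\mathcal B}\xrightarrow{\ \partial\ }\underline{\mathcal J}\xrightarrow{\ i\ }\underline{\mathcal E}\longrightarrow\underline{\mathcal B}.\tag{4}$$
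Let $\underline e\colon\mathbf 1\to\underline{\mathcal J}$ be the equivariant homomorphism $f\mapsto f\otimes e$.

### 4.4. The vacuum splits off the ideal

**Lemma 4.4.** There is $\rho\in KK^G(\underline{\mathcal J},\mathbf 1)$ with $\rho\circ\underline e=1$.

*Proof.* **Step 1: weights.** Let $(\delta_j)$ be the standard basis of $H$, and let $q_m$ project onto its first $m$ vectors. Choose increasing compact sets $C_k\subset G$ whose interiors cover $G$.

The function $U|_{C_k}$ is a multiplier of $C(C_k,\mathcal K(H))$, and the constant functions $q_m$ form an approximate unit of this algebra. The convex hull of an approximate unit contains a quasicentral one [Ar]. So there is $u_k\in\operatorname{conv}\{q_m:m\ge k\}$ with
$$\|U_gu_kU_g^*-u_k\|\le2^{-k}\qquad(g\in C_k).$$
Put
$$h=1+\sum_k(1-u_k),\qquad\beta_g=\sum_k(u_k-U_gu_kU_g^*).$$
The first sum is finite on each $\delta_j$. It defines a diagonal operator with entries $h_j\ge1$, and $h_j\to\infty$ because each $u_k$ has finite rank. The second sum converges locally uniformly in norm, so $g\mapsto\beta_g$ is norm-continuous.

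**Step 2: the operator.** The space $\mathcal F$ is the orthogonal sum of the finite-dimensional subspaces having $n_j$ factors in $\delta_j\otimes\Lambda$, where $(n_j)$ runs over finitely supported sequences of nonnegative integers. On their algebraic sum $\mathcal D$ define the symmetric operator
$$Q'=\gamma_1\Gamma(h\otimes\sigma_2).$$
It preserves each of these subspaces, and its square there is the scalar $\sum_jn_jh_j^2$. So its closure is self-adjoint with compact resolvent.

By (1), $\Gamma(h\otimes\sigma_2)$ anticommutes with $Q$. Hence $Q'$ commutes with $N$, $\gamma_1$ and $F$, and anticommutes with $\gamma_2$. For finitely supported $w$, (1) also gives
$$[Q',c(w)]=\gamma_1\big(a(hw\otimes\sigma_2\varepsilon_1)+a^*(hw\otimes\sigma_2\varepsilon_1)\big),\tag{5}$$
which is bounded on each $\mathcal F_n$.

On each $\mathcal F_n$ we have
$$U_gQ'U_g^*=Q'+\gamma_1\Gamma(\beta_g\otimes\sigma_2).\tag{6}$$
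Indeed, the corresponding identity of bounded operators holds for the partial sums defining $h$ and $\beta_g$. The approximants to $Q'$ and to the right side of (6) converge on the core $\mathcal D\cap\mathcal F_n$. They therefore converge in the strong resolvent sense, and (6) follows.

**Step 3: the cycle.** Put $F'=f(Q')$, where
$$f(t)=\frac t{\sqrt{1+t^2}}=\frac1\pi\int_0^\infty y^{-1/2}\operatorname{Re}\big(t+i\sqrt{1+y}\big)^{-1}dy.$$
This formula and the resolvent identity give two standard facts (compare [BJ]):

* If a bounded operator $T$ preserves $\mathcal D$ and $[Q',T]$ is bounded, then $[F',T]$ is compact.
* For bounded self-adjoint $T$, the operator $f(Q'+T)-F'$ is compact and depends norm-continuously on $T$.

By the first fact and (5), $[F',T]\Pi_n$ is compact for every generator $T$ of $\mathcal T$ and every $n$. Generators change degree by at most one, so the same holds for their products, and hence for all $T\in\mathcal T$. For $T\in\mathcal J$ we have $T=\lim T\Pi_n$, so $[F',T]$ is compact.

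By the second fact and (6), $g\mapsto\Pi_n(U_gF'U_g^*-F')$ is norm-continuous with compact values. For $T\in\mathcal J$, the same then holds for $g\mapsto T(U_gF'U_g^*-F')$. Finally, $1-F'^2$ is compact.

Thus $C_0(X,\mathcal F)$, graded by $\gamma_2$ and equipped with $F'$, is an equivariant Kasparov $(\underline{\mathcal J},\mathbf 1)$-module. Let $\rho$ be its class. The range of $e$ is an even line with trivial action, on which $F'$ vanishes. Hence $\rho\circ\underline e=1$. ∎

### 4.5. The vacuum vanishes in $\mathcal E$ over proper groupoids

**Lemma 4.5.** $\phi^*(i\circ\underline e)=0$ for every test homomorphism $\phi\colon K\to G$.

*Proof.* Put $V=K^{(0)}$ and take $\xi$ from Lemma 3.2. Consider $\phi^*\underline{\mathcal E}=C_0(V,\mathcal E)$ as a Hilbert module over itself, graded by left multiplication with $\gamma_1$. For $0\le\theta\le\pi/2$ define
$$T_\theta(v)=\cos\theta\,F+\sin\theta\,c(\xi(v)).$$
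This is a norm-continuous path of odd, self-adjoint, $K$-invariant operators, and
$$T_\theta(v)^2=1-\cos^2\theta\;e+\sin2\theta\;z(\xi(v)).$$
By (3), the image of $T_\theta(v)^2$ in $\mathcal T/\mathcal E$ is at least $1-1/\sqrt2>1/4$.

Let $\nu(t)=\max(-1,\min(1,2t))$. Then $\nu(T_\theta)^2-1$ is a bounded continuous function $V\to\mathcal E$. So $\nu(T_\theta)$ is an operator homotopy of equivariant Kasparov $(C_0(V),C_0(V,\mathcal E))$-modules.

At $\theta=\pi/2$ the operator is the invariant symmetry $c(\xi)$, so the cycle is degenerate. At $\theta=0$ the operator is $F$. That cycle is the sum of a degenerate cycle on $(1-e)C_0(V,\mathcal E)$ and the even module $eC_0(V,\mathcal E)$ with zero operator. The latter represents $\phi^*(i\circ\underline e)$. ∎

*Proof of Proposition 4.1.* Take $B=\underline{\mathcal B}$ and $d=\rho\circ\partial$. By Lemma 4.5 and the triangle (4), we have $\phi^*\underline e=\phi^*\partial\circ\Theta$ for some $\Theta$. Then $\phi^*d\circ\Theta=\phi^*(\rho\circ\underline e)=1$. ∎

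## 5. Proof of Theorem A

Let $B$ and $d$ be as in Proposition 4.1.

**Step 1: an extension representing $d$.** Represent $d\in KK_1^G(B,\mathbf 1)$ by an odd cycle $(\mathcal H,\psi,T)$, with $\psi$ nondegenerate and $T$ a self-adjoint contraction. Since $B$ is proper, the usual averaging with a cutoff function makes $T$ invariant. Add to $\mathcal H$ a summand $C_0(X)$ on which $B$ acts by zero.

Put $T_+=(1+T)/2$ and
$$E=\{(a,b)\in\mathcal L(\mathcal H)\oplus B:a-T_+\psi(b)T_+\in\mathcal K(\mathcal H)\}.$$
This gives a semisplit extension $\mathcal K(\mathcal H)\to E\xrightarrow{\pi}B$.

The added summand gives a corner embedding $\mathbf 1\to\mathcal K(\mathcal H)$, which is invertible in $KK^G$. Let $u\colon\mathbf 1\to E$ be its composite with the inclusion, so that $\pi u=0$. Compression to that summand gives an equivariant cpc map $\omega\colon E\to\mathbf 1$ with $\omega u=\mathrm{id}$.

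By (F2), $u\circ d=0$ in $KK^G$. Since $\phi^*d$ has a right inverse,
$$\phi^*u=0\quad\text{in }KK^K\text{ for every test homomorphism }\phi\colon K\to G.\tag{7}$$

**Step 2: the mapping cone.** Let
$$M=\{(a,f)\in E\oplus C_0([0,1),B):f(0)=\pi(a)\}.$$
By (F2), the homomorphism $v=(u,0)\colon\mathbf 1\to M$ is invertible in $KK^G$.

Let $t$ be the coordinate on $[0,1)$. The projection $q\colon M\to E$ has the equivariant cpc section $S(a)=(a,(1-t)\pi(a))$. We have $qv=u$ and $Su=v$.

The formula $t(a,f)=(0,tf)$ defines an invariant central multiplier of $M$, and
$$\overline{tM}=\ker q=\Sigma B.$$

**Step 3: infinite tensor powers.** Starting at $n=0$, define
$$M_\infty=\varinjlim(M^{\otimes n},\mathrm{id}\otimes v),\qquad E_\infty=\varinjlim(E^{\otimes n},\mathrm{id}\otimes u).$$
The maps $q^{\otimes n}$ and $S^{\otimes n}$ commute with the connecting maps. So they give a semisplit extension
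$$0\to P\to M_\infty\to E_\infty\to0,\tag{8}$$
which defines $P$. All these algebras are nuclear, because $B$ and $\mathcal K(\mathcal H)$ are.

Apply $\omega$, respectively $\omega q$, to all tensor factors after the $n$-th. This gives equivariant cpc retractions $E_\infty\to E^{\otimes n}$ and $M_\infty\to M^{\otimes n}$. So (F3) applies to both systems and to their pullbacks.

The connecting maps for $M_\infty$ are invertible in $KK^G$. By (F3) and the Yoneda lemma, so is $\mathbf 1\to M_\infty$. Define $D$ as the composite
$$P\to M_\infty\cong\mathbf 1.$$

By (7), the connecting maps for $\phi^*E_\infty$ vanish in $KK^K$. By (F3), $\phi^*E_\infty\cong0$. The triangle of (8) now shows that $\phi^*D$ is invertible.

**Step 4: $P$ is proper.** For $n\ge i$, let $t_i$ act as $t$ on the $i$-th factor of $M^{\otimes n}$. These operators commute with the connecting maps. So they define an invariant central multiplier $0\le t_i\le1$ of $M_\infty$.

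By exactness of $\otimes$, the kernel of $q^{\otimes n}$ is $\sum_{i\le n}\overline{t_iM^{\otimes n}}$. Hence $P$ is the closed sum of the ideals
$$\overline{t_iP}=\overline{t_iM_\infty}=\varinjlim_n\ M^{\otimes(i-1)}\otimes\Sigma B\otimes M^{\otimes(n-i)}\cong\Sigma B\otimes M_\infty.$$
Each of these is a proper $G$-algebra, because $B$ is. Lemma 3.3 shows that $P$ is proper. ∎

## 6. Proof of Theorem B

We use only that $P$ is proper and that every $\phi^*D$ is invertible.

### Part 1

Complete $D$ to an exact triangle $P\to\mathbf 1\to P^\perp$.

If $A$ is an algebra over a proper space $V$, then $D_A$ comes from $A\otimes_Vp_V^*D$ by (F1), so it is invertible. Conversely, $P\otimes A$ is always proper. Thus
$$\mathcal P=\{A:D_A\text{ is invertible}\}=\{A:P^\perp\otimes A\cong0\}.$$

Regard $P$ as an algebra over $\underline EG$. If $A\in\mathcal N$, then $p^*A\cong0$. If $p^*A\cong0$, then $P\otimes A\cong0$ by (F1). If $P\otimes A\cong0$, then $\phi^*A\cong\phi^*(P\otimes A)\cong0$ for every test homomorphism $\phi$. So these three conditions are equivalent.

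Both $\mathcal P$ and $\mathcal N$ are therefore localizing tensor ideals, closed under retracts.

Let $f\colon A\to A'$ with $A\in\mathcal P$ and $A'\in\mathcal N$. Then $f\circ D_A=D_{A'}\circ(P\otimes f)=0$, so $f=0$. For any $A$, the triangle $P\otimes A\to A\to P^\perp\otimes A$ has its first term in $\mathcal P$ and its last term in $\mathcal N$. This proves complementarity.

### Part 2

The first isomorphism holds for every complementary pair [MN, Proposition 2.9]. Under it, the map induced by $p^*$ is
$$\Xi\colon KK^G(P\otimes A,B)\to RKK^G(\underline EG;A,B),\qquad\Xi(x)=p^*x\circ(p^*D_A)^{-1}.$$

Suppose $\Xi(x)=0$. Then $p^*x=0$, so $P\otimes x=0$ by (F1). Hence $x\circ D_{P\otimes A}=D_B\circ(P\otimes x)=0$. Since $D_{P\otimes A}$ is invertible, $x=0$.

For surjectivity, write $W=\underline EG$ and let $f\in RKK^G(W;A,B)$. Let $\tilde f\in KK^G(P\otimes A,P\otimes B)$ be obtained from $P\otimes_Wf$ by forgetting the structure over $W$.

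The projections $\pi_1,\pi_2\colon W\times_XW\to W$ are $G$-homotopic, so $\pi_1^*f=\pi_2^*f$. Writing $\pi_{1*}$ for the forgetful functor, we get
$$p^*\tilde f=\pi_{1*}\big(\pi_2^*P\otimes_{W\times_XW}\pi_2^*f\big)=\pi_{1*}\big(\pi_2^*P\otimes_{W\times_XW}\pi_1^*f\big)=p^*P\otimes_Wf.$$
Therefore $p^*(D_B\circ\tilde f)=f\circ p^*D_A$. That is, $\Xi(D_B\circ\tilde f)=f$.

### Part 3

Recall that $K_*^{\rm top}(G;A)=\varinjlim KK_*^G(C_0(C),A)$, over the $G$-compact subsets $C\subset\underline EG$. Each $C_0(C)$ is proper. So Part 1 gives an isomorphism
$$(D_A)_*\colon K_*^{\rm top}(G;P\otimes A)\to K_*^{\rm top}(G;A).\tag{9}$$
By naturality of the assembly map, it remains to show that $\mu_{P\otimes A}$ is bijective.

For any $G$-compact proper space $C$, a class $x\in KK_*^G(C_0(C),A)$ defines an element $[x]\in K_*^{\rm top}(G;A)$. This is compatible with $G$-maps between such spaces, which are automatically proper maps.

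Let $A'$ be an algebra over a proper space $V$. Consider pairs $O\subset C\subset V$ of invariant subsets, with $O$ open in $V$ and $C$ $G$-compact. Put $A'_O=C_0(O)A'$. These pairs form a directed set, and we have maps
$$\varinjlim_{(O,C)}KK_*^{G\ltimes C}(C_0(C),A'_O)\longrightarrow K_*^{\rm top}(G;A')\xrightarrow{\ \mu_{A'}\ }K_*(A'\rtimes G).\tag{10}$$
Let $L_V(A')$ be the image of the first map. It has three properties.

**(a) $\mu_{A'}$ maps $L_V(A')$ bijectively onto $K_*(A'\rtimes G)$.** The composite (10) is the limit of the Green–Julg isomorphisms onto $K_*(A'_O\rtimes G)$. The ideals $A'_O\rtimes G$ have dense union in $A'\rtimes G$, so this composite is bijective.

**(b) If $f\colon V\to V'$ is a $G$-map of proper spaces, then $L_V(A')=L_{V'}(A')$.** Given $(O,C)$, choose a pair $(O',C')$ in $V'$ with $f(C)\subset O'$. Regard a class over $C$ as a class over $C'$. Compose it with $f^*\colon C_0(C')\to C_0(C)$ and with the inclusion $A'_O\subset A'_{O'}$. Its image in $K^{\rm top}_*$ is unchanged. So $L_V(A')\subset L_{V'}(A')$, and (a) forces equality.

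**(c) If $y\in KK_*^{G\ltimes V}(A',A'')$, then $y_*L_V(A')\subset L_V(A'')$.** To see this, compose with the restriction $y\otimes_VC_0(O)\colon A'_O\to A''_O$.

Now let $P$ be an algebra over the proper space $W$. Let $x\in KK_*^G(C_0(C),A)$ represent an arbitrary element of $K_*^{\rm top}(G;A)$. Put
$$\Theta=(p_C^*D)^{-1}\in KK^{G\ltimes C}(C_0(C),P\otimes C_0(C)).$$
Then $[\Theta]\in L_C(P\otimes C_0(C))$.

The algebra $P\otimes C_0(C)$ lies over $W\times_XC$. Applying (b) to both projections gives $[\Theta]\in L_W(P\otimes C_0(C))$. The class $P\otimes x$ comes from $KK_*^{G\ltimes W}$. So (c) gives
$$(P\otimes x)_*[\Theta]\in L_W(P\otimes A).$$
The isomorphism (9) sends this element to $[x\circ D_{C_0(C)}\circ\Theta]=[x]$. Hence $L_W(P\otimes A)$ is all of $K_*^{\rm top}(G;P\otimes A)$. By (a), $\mu_{P\otimes A}$ is bijective.

### Part 4

In both cases, $\langle\mathcal{CI}\rangle$ is the localizing subcategory generated by the proper algebras ([BP, Theorem 3.10], [MN, §7]). By Part 1 it equals $\mathcal P$. Each member of a complementary pair determines the other, so the weakly contractible objects are exactly those of $\mathcal N$. ∎

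## 7. Proof of Theorem C

**Part 1.** The algebra $p_W^*P$ is proper for $G\ltimes W$. The class $p_W^*D$ becomes invertible under every test homomorphism into $G\ltimes W$. So Theorem B(3) for $G\ltimes W$ holds with this pair. For algebras and morphisms over $W$, descent for $G\ltimes W$ agrees with descent for $G$. Hence both assembly maps are isomorphic to $(D_A\rtimes_rG)_*$.

**Part 2.** By Theorem B(3) and (F4),
$$K_*^{\rm top}(G;A)\cong K_*((P\otimes A)\rtimes_{\max}G).$$
Maximal tensor products and full crossed products preserve extensions and inductive limits. K-theory is half-exact and continuous.

**Part 3.** Let $W_0$ witness amenability at infinity. Let $W$ be the space of probability measures on the fibres of $W_0\to X$. Its anchor map is proper and surjective. The groupoid $G\ltimes W$ is amenable, as one sees by integrating the approximately invariant means for $W_0$ against these measures.

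By (F5), $C_0(W)$ is a retract of a proper $G\ltimes W$-algebra, which is also a proper $G$-algebra. So $A\otimes C_0(W)\in\mathcal P$, and $\mu_{A\otimes C_0(W)}$ is bijective.

Let $j\colon\mathbf 1\to C_0(W)$ be the canonical homomorphism. By naturality, $\mu_A$ is split injective once we know that $A\otimes j$ induces an isomorphism on $K_*^{\rm top}$.

Let $P$ be an algebra over the proper space $V$. Put $A'=P\otimes A$ and $W'=V\times_XW$. By Theorem B(3), we must show that
$$K_*(A'\rtimes G)\to K_*\big((A'\otimes_VC_0(W'))\rtimes G\big)\tag{11}$$
is bijective. The map $W'\to V$ need not have a continuous section, so we approximate $W'$ by spaces that do.

*An embedding.* Let $\chi$ be a cutoff function on $V$, and let $(b_k)_{k\ge1}$ be dense in the unit ball of $C_0(W_0)$. To a point $(v,w)\in W'$ over $x$, assign the vector
$$\Big(g\mapsto2^{-k}\chi(g^{-1}v)^{1/2}\textstyle\int b_k\,d(g^{-1}w)\Big)_k\in L^2(G^x)\otimes\ell^2\cong H.$$
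This defines a continuous equivariant map $W'\to V\times\mathbb B$ that is affine and injective on fibres. Since $W'\to V$ is proper, it is a closed embedding.

*Convex neighbourhoods.* Call a closed invariant set $S\subset V\times\mathbb B$ *good* if its fibres are convex and its interior contains $W'$. We claim that every point $(v,\zeta)\notin W'$ is missed by some good set.

By Hahn–Banach, there is a continuous real affine function $a$ on $\mathbb B$ with $a(\zeta)>1$ and $a<0$ on $W'_v$. Since $W'\to V$ is proper, $a<0$ on $W'_{v'}$ for all $v'$ in an open neighbourhood $O$ of $v$. Choose $b\in C_c(O)$ with $b\ge0$ and $b(v)=1$, and put $f=b\otimes a$.

Let $S$ be the complement of the open set $G\cdot\{f>1\}$. It is closed and invariant, has convex fibres, and misses $(v,\zeta)$. The set $G\cdot\{f\ge1\}$ is disjoint from $W'$. It is closed, being the saturation of a compact set in a proper space. So $S$ is good, which proves the claim.

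Finite intersections of good sets are good. By second countability, $W'$ is the intersection of a decreasing sequence of good sets $S_n$. Thus $C_0(W')=\varinjlim C_0(S_n)$.

*Contraction.* The interior of $S_n$ meets every fibre, so $S_n\to V$ has constant local sections near every point. Patch them with a partition of unity and average with $\chi$. By convexity, this gives a continuous equivariant section.

The linear homotopy to this section shows that $C_0(V)\to C_0(S_n)$ is a $G\ltimes V$-equivariant homotopy equivalence. So (11) is bijective with $S_n$ in place of $W'$. Passing to the limit shows that (11) itself is bijective.

*The dual Dirac morphism.* Suppose $W_0\to X$ has a continuous section. Then so does $W'\to V$, and the averaging and contraction apply to $W'$ itself. Hence $p_V^*j$ is invertible, and so is $P\otimes j$. Since $C_0(W)\in\mathcal P$, the composite
$$j\circ D=D_{C_0(W)}\circ(P\otimes j)$$
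is invertible. So $D$ has a left inverse. ∎
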